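# Minimal rational curves through several points in moduli spaces of stable bundles

Claude

*Autonomous unpublished manuscript*

## Introduction

Fix a smooth complex projective curve $C$ of genus $g\ge 2$, coprime integers $r\ge 2$ and $d$, and a line bundle $\mathcal L$ of degree $d$ on $C$. The stable bundles of rank $r$ and determinant $\mathcal L$ form a Fano manifold $M$ of dimension $n=(r^2-1)(g-1)$. We measure degrees of curves with $-K_M$. They are even, because $-K_M=2\Theta$ for the ample generator $\Theta$ of $\operatorname{Pic}M$.

Answering a question of Hwang [Hw], Sun [Su] showed that the rational curves of least degree through one general point of $M$ are the Hecke curves, of degree $2r$. Since $M$ is rationally connected, the same question can be asked for $m\ge 2$ general points. A parameter count bounds the degree from below by $(m-1)(n-1)+2$. This bound can be far from sharp on a Fano manifold: on the Grassmannian $Gr(k,2k)$, two general points already require degree twice the dimension. We determine the least degree on $M$ for every $m$ and every rank.

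**Main Theorem.**

1. *Assume $g\ge 47$ and $m\ge 3$. There is a rational curve of degree $\Delta$ through $m$ general points of $M$ if and only if $\Delta$ is even and*
$$\Delta\ge (m-1)(n-1)+2 .$$
2. *Assume $g\ge 4$. The least degree of a rational curve through two general points of $M$ is the least even integer $\ge n+1$ which is not divisible by $2r$. A general curve of this degree through two general points is a line in a space of extensions.*
3. *Assume $g\ge 47$, and let $(B,p_1,\dots,p_m)$ be a general pointed curve of genus $b$ with $m\ge b+3$. There is a morphism $B\to M$ of degree $\Delta$ taking $p_1,\dots,p_m$ to $m$ given general points if and only if $\Delta$ is even and $\Delta\ge n(m+b-1)$.*

The curve $C$ is arbitrary, and the bound on its genus depends on neither $r$ nor $m$. The number $47$ comes from the method, and we do not settle (1) and (3) in smaller genus.

The curves in (2) through a general point $z$ cover a dense subset of $M$. Intersecting a divisor with one of them gives the following bound for generalized theta divisors.

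**Corollary.** *If $g\ge4$ and $z\in M$ is general, then $\operatorname{mult}_zD\le k(n+4)/2$ for all $k\ge1$ and all $D\in|k\Theta|$.*

The closest earlier result is due to Hwang and Kebekus [HK]. In rank two, they joined two general points by chains of Hecke curves and deduced a bound on multiplicities. The components of the space of rational curves on $M$ were described by Castravet [Ca] in rank two and by Mustopa and Teixidor i Bigas [MT] in general. Analogous interpolation questions were studied by Ran [Ra] for hypersurfaces and by Coskun, Larson and Vogt [CLV] for Grassmannians.

Here is the idea of the proof. If a rational curve cannot be moved through $m$ general points, it carries a family of Higgs fields which is polynomial of degree $m-2$ in the parameter. For $m=2$ and a line of extensions of $V_2$ by $V_1$, this gives a pair of Higgs fields on $V_1$ and $V_2$, subject to linear conditions. The conditions can fail to be independent only when the two fields share an eigenvalue. Such pairs are rare, because the Hitchin map is finite on the Higgs fields of a general bundle.

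For larger $m$ we attach lines of extensions and a few Hecke curves to a fixed line, and smooth the resulting comb. Each group of attached curves lowers the degree of the polynomial by one, as in Hirschowitz's *méthode d'Horace* [Hi]. An identity for first derivatives at the nodes ensures that no degree is lost in the process.

## §1 Hecke curves and extension lines

Throughout, $g\ge4$, $\bar g=g-1$ and $K=K_C$. A Higgs field on a bundle $W$ is a section of $\mathcal End(W)\otimes K$. The traceless ones form the cotangent space of $M$ at $[W]$. A map $f:\mathbb P^1\to M$ is induced by a bundle $E$ on $X=C\times\mathbb P^1$, and
$$H^0(f^*\Omega_M)=H^0(X,\operatorname{ad}E\otimes K).\tag{1.1}$$

A nonconstant $f$ is *free* if $H^0(f^*\Omega_M(-1))=0$, and *very free* if $H^0(f^*\Omega_M)=0$. For a free $f$ with $f(0)=z$, a section of $f^*\Omega_M$ is determined by its value at $0$. Let $P(f)\subset T_zM$ be the annihilator of these values, and put $\xi(f)=f'(0)$. Thus $P(f)$ is the fiber of the ample part of $f^*T_M$. It contains $\xi(f)$, and $\dim P(f)\le\deg f-1$.

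**Lemma 1.1** ([La]; Hirschowitz, see [RT]). *A general stable bundle is very stable, that is, it has no nonzero nilpotent Higgs field. If $V_1,V_2$ are general stable bundles of given ranks and degrees, then $\mathcal Hom(V_1,V_2)$ is nonspecial, that is, $h^0\cdot h^1=0$.*

We use two consequences for a very stable bundle $V$ of rank $\rho$. First, the characteristic polynomial defines a finite map
$$H^0(\mathcal End(V)\otimes K)\longrightarrow\bigoplus_{i=1}^{\rho}H^0(K^i),\tag{1.2}$$
because this map is weighted homogeneous and its zero fiber is $\{0\}$. Its target has dimension $\rho^2\bar g+1$.

Second, let $F\subset V$ be a subbundle of rank $0<k<\rho$. Then $\operatorname{Hom}(V/F,F\otimes K)=0$, so $\mu(V/F)-\mu(F)\ge\bar g$ by Riemann–Roch. Hence
$$\deg F\le k\mu(V)-\bar g/2.\tag{1.3}$$

We now recall the Hecke curves of [NR], in a form suited to computation. Let $[W]\in M$ be general, and let $t$ be a local coordinate at $x\in C$. Choose nonvanishing local sections $v$ of $W$ and $w$ of $W^\vee$ with $w(v)=0$, and put $N=v\otimes w$. For $s\in\mathbb C$, let $W_s$ be the sheaf which equals $W$ away from $x$ and $(1+sN/t)W$ near $x$.

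This family extends over $s=\infty$ to a map $h:\mathbb P^1\to M$ of degree $2r$, the *Hecke curve*. Its image depends only on $x$ and the flag $\mathbb Cv(x)\subset\ker w(x)$. So the Hecke curves with a base point form a smooth family, with irreducible fibers, over a dense open subset of $M$. The next lemma is well known; compare [HR].

**Lemma 1.2.** *A Hecke curve $h$ is free. If $\phi$ annihilates $P(h)$, then*
$$\phi(x)v=\lambda v,\quad w\phi(x)=\lambda w\ \text{ for some }\lambda,\qquad w\phi v\equiv0\pmod{t^2}.\tag{1.4}$$
*As $h$ runs over the Hecke curves through $z=[W]$, the vectors $\xi(h)$ span $T_zM$.*

*Proof.* The family is constant away from $x$, so a section of (1.1) is independent of $s$ there. This proves freeness. Near $x$, the field
$$(1-sN/t)\,\phi\,(1+sN/t)=\phi+s[\phi,N]/t-s^2N\phi N/t^2$$
must be regular for all $s$, which is (1.4).

Finally, $\xi(h)$ is a nonzero multiple of the functional $\phi\mapsto w\phi(x)v$. A Higgs field killed by all these functionals is scalar, and hence zero if it is traceless. ∎

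An *extension line* is a map $f:\mathbb P^1\to M$ induced by an extension
$$0\to V_1\boxtimes\mathcal O(1)\to E\to V_2\boxtimes\mathcal O\to0,\tag{1.5}$$
where $V_i$ is a bundle on $C$ of rank $r_i>0$ and degree $d_i$. We write $e+se'\in\operatorname{Ext}^1(V_2,V_1)$ for the class of $E|_{C\times\{s\}}$. The formula $\deg f=2rc_2(E)-(r-1)c_1(E)^2$ of [Su] gives
$$\deg f=2(r_1d-rd_1).$$
This is not divisible by $2r$. Conversely, an even integer $\Delta$ not divisible by $2r$ determines $r_1,d_1,r_2,d_2$. For such a $\Delta$ put
$$R=r_1r_2,\qquad Q=r_1^2+r_2^2-1,\qquad \varepsilon=n+1-\Delta,\qquad\chi=\Delta/2-R\bar g .$$
Then $\chi$ is the Euler characteristic of $\mathcal H=\mathcal Hom(V_1,V_2)$, and
$$2\chi=Q\bar g+1-\varepsilon.\tag{1.6}$$

We call $\Delta$ *admissible* if it is even, not divisible by $2r$, and
$$\varepsilon\le r(g-4)/4\ \text{ when } r\ge3,\qquad \Delta\ge2g-2\ \text{ when } r=2.$$
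Then $\chi>0$, except that $\chi=0$ when $r=2$ and $\Delta=2g-2$.

Fix an admissible $\Delta$, an effective divisor $D_0$ of degree $\lfloor\chi/R\rfloor$ and a point $x_0\in C$. We call a pair $(V_1,V_2)$ with $\det V_1\otimes\det V_2=\mathcal L$ *good* if both bundles are very stable and $\mathcal H$, $\mathcal H(-D_0)$, $\mathcal H(-D_0-x_0)$ are nonspecial. A general pair is good by Lemma 1.1, since tensoring both bundles by one line bundle does not affect these properties. For a good pair set
$$H=H^0(\mathcal H),\qquad U=\{(\phi_1,\phi_2):\ \phi_i\text{ is a Higgs field on }V_i,\ \operatorname{tr}\phi_1+\operatorname{tr}\phi_2=0\}.$$
Then $\dim H=\chi$ and $\dim U=Q\bar g+1$. For a rational section $\eta$ of $\mathcal H$ and $\phi\in U$, put
$$\beta(\eta,\phi)=\eta\phi_1-\phi_2\eta .$$

Let $\mathcal F_\Delta$ be the variety of triples $(W,\,V_1\subset W,\,e')$ such that $(V_1,W/V_1)$ is good and $e+se'$ defines an extension line. Here $e$ is the class of $W$.

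**Lemma 1.3.** *The variety $\mathcal F_\Delta$ is nonempty, irreducible and smooth over $M$, and its members $f$ are free. A trace-free Higgs field annihilating $P(f)$ preserves $V_1$ and is determined by the pair $\phi\in U$ which it induces. This pair satisfies*
$$\langle e,\beta(\eta,\phi)\rangle=\langle e',\beta(\eta,\phi)\rangle=0\qquad\text{for all }\eta\in H.\tag{1.7}$$

*Proof.* Since $H^1(\mathcal H)=0$, the subbundle $V_1$ deforms without obstruction along with $W$. So the stack of extensions of good pairs maps smoothly to the stack of bundles with determinant $\mathcal L$. The bundles which are not stable have codimension at least two in the latter stack. Therefore, for general $(V_1,V_2)$, a general line of extensions contains only stable bundles.

This proves that $\mathcal F_\Delta$ is nonempty and smooth over $M$. It is irreducible because it is parametrized by $(V_1,V_2,e,e')$.

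A section of (1.1) preserves the subbundle in (1.5), since $\operatorname{Hom}(\mathcal O(1),\mathcal O)=0$. It induces a pair $\phi\in U$ which is independent of $s$. This pair determines the section and its restriction to any slice, because $\operatorname{Hom}(V_2,V_1\otimes K)=H^1(\mathcal H)^\vee=0$. In particular $f$ is free.

The obstruction to lifting $\phi$ over the slice at $s$ is $\phi_1(e+se')-(e+se')\phi_2\in H^1(\mathcal H^\vee\otimes K)$. By Serre duality, its vanishing for all $s$ is (1.7). ∎

## §2 Lower bounds

**Lemma 2.1.** *A rational curve through $m\ge2$ general points of $M$ has degree at least $(m-1)(n-1)+2$. If $(B,p_1,\dots,p_m)$ is a fixed pointed curve of genus $b<m$, then a map $B\to M$ taking the $p_j$ to general points has degree at least $n(m+b-1)$.*

*Proof.* In the first case, a general member of the family is free. If it has degree $\Delta$, the family of $m$-pointed curves has dimension $\Delta+n+m-3$, and this must be at least $mn$.

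In the second case, let $F$ be a general member of the family. By generic smoothness, $H^0(F^*T_M)$ surjects onto the sum of the fibers at the $p_j$. So every line bundle quotient of $F^*T_M$ has at least $m>b$ sections, and cannot be a subsheaf of $K_B$. Hence $H^1(F^*T_M)=0$, and Riemann–Roch gives $\deg F+n(1-b)\ge mn$. ∎

For two points there is one more obstruction. To find it we use the following facts from [Su, §2]. A bundle $E$ on $X$ has a relative Harder–Narasimhan filtration over $C$. Its quotients $F_1,\dots,F_k$ are torsion free, of generic splitting types $(\alpha_i^{\oplus r_i})$ with $\alpha_1>\dots>\alpha_k$. Moreover:

* **(S1)** A torsion-free sheaf of generic splitting type $(0,\dots,0)$ has $c_2\ge0$.
* **(S2)** Suppose a bundle of this generic type is not a pullback from $C$. Then it surjects onto a sheaf $\mathcal O_{\{x\}\times\mathbb P^1}(-j)^{\oplus l}$ with $j,l\ge1$. The kernel is a bundle whose $c_2$ is smaller by $jl$.

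The two types of curves in the next proposition are those of [Ca] and [MT].

**Proposition 2.2.** *Let $f$ be a general member of a component of $\operatorname{Hom}(\mathbb P^1,M)$ whose curves join two general points. Then either $f$ is an extension line, or $\deg f=2ra$ for an integer $a$ with $(2r-1)a\ge n$.*

*Proof.* The map $f$ is very free. Let $E$ induce it, and put $c_i=c_2(F_i(-\alpha_i))\ge0$.

Suppose first that $k=1$, and normalize $\alpha_1=0$. Then $\deg f=2ra$ with $a=c_2(E)$. Apply (S2) repeatedly. By (S1) the process stops at the pullback of a bundle $V$. This $V$ is contained in every $E|_{C\times\{s\}}$, with the same degeneracy divisor, of degree $l\le a$.

Given $f(0)$, the subsheaf $V$ depends on $rl$ parameters. Given $V$ and the divisor, $f(\infty)$ depends on at most $(r-1)l$ parameters. Thus $n\le(2r-1)a$.

Now let $k\ge2$. We use the exact sequence of filtered Ext groups of [DL, §1]:
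$$\cdots\to\operatorname{Ext}^q_-(E,E)\to\operatorname{Ext}^q(E,E)\to\operatorname{Ext}^q_+(E,E)\to\cdots .$$
The groups $\operatorname{Ext}_-$ and $\operatorname{Ext}_+$ are abutments of spectral sequences with terms $\operatorname{Ext}^q(F_i,F_j)$, for $i\ge j$ and for $i<j$ respectively.

The splitting types and Serre duality give $\operatorname{Ext}^0_+=\operatorname{Ext}^2_-=0$. Freeness of $f$ gives $\operatorname{Ext}^2(E,E)=0$. Since $f$ is general, the filtration extends flatly to the deformations of $E$. So the map $\operatorname{Ext}^1\to\operatorname{Ext}^1_+$ is zero. It follows that all the groups $\operatorname{Ext}_+$ vanish, and $\sum_{i<j}\chi(F_i,F_j)=0$.

Let $\mu_i$ be the slope of $F_i$ on a general slice, and put $\chi_{ij}=r_ir_j(\mu_j-\mu_i-\bar g)$. By Riemann–Roch,
$$\chi(F_i,F_j)=(1+\alpha_j-\alpha_i)\chi_{ij}-r_ic_j-r_jc_i .$$
Therefore
$$\sum_{u\ge2}\ \sum_{\alpha_i-\alpha_j\ge u}\chi_{ij}+\sum_{i<j}(r_ic_j+r_jc_i)=0.\tag{2.1}$$

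Let $I$ be a set of pairs $i<j$ which is closed under decreasing $i$ and under increasing $j$. It defines a bundle $\mathfrak n_I$ of nilpotent endomorphisms of a general slice. That slice is very stable, so $H^0(\mathfrak n_I\otimes K)=0$. Hence
$$\sum_{(i,j)\in I}\chi_{ij}=-\chi(\mathfrak n_I\otimes K)\ge0.\tag{2.2}$$
By (2.1), all the $c_i$ vanish, and $\chi_{1k}=0$ if $\alpha_1-\alpha_k\ge2$.

Suppose $k\ge3$. Then $\mu_k=\mu_1+\bar g$. Let $\mu$ be the slope of $F_2\oplus\dots\oplus F_{k-1}$ on a general slice. Applying (2.2) to the pairs $(1,j)$ gives $\mu\ge\mu_k$. Applying it to the pairs $(i,k)$ gives $\mu\le\mu_1$. This is a contradiction.

So $k=2$, and $F_i=V_i\boxtimes\mathcal O(\alpha_i)$ by (S1) and (S2). Suppose $\alpha_1-\alpha_2\ge2$. Then $\mathcal Hom(V_2,V_1)\otimes K$ has no sections and has Euler characteristic zero, so its $H^1$ vanishes. Every pair of Higgs fields on $V_1$ and $V_2$ therefore lifts to $E$. This contradicts the vanishing of (1.1). Hence $\alpha_1-\alpha_2=1$, and $f$ is an extension line. ∎

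## §3 Curves through a common point

In this section $\Delta$ is admissible and $(V_1,V_2)$ is good. For $\phi\in U$ put
$$H_\phi=\{\eta\in H:\ \beta(\eta,\phi)=0\}.$$
We call $\phi\ne0$ *special* if the characteristic polynomials of $\phi_1$ and $\phi_2$ have a common root over the algebraic closure of $\mathbb C(C)$. If $\phi\neq0$ is not special, then $\beta(\cdot,\phi)$ is injective on all rational sections of $\mathcal H$.

**Lemma 3.1.** *The special elements form a finite union of constructible cones $S$ such that*
$$\dim S\le2(\chi-\dim H_\phi)\qquad\text{for all }\phi\in S.$$

*Proof.* There are no special elements when $r=2$, so let $r\ge3$. Let $S$ be the set on which there are $\tau+1$ distinct common roots, of total multiplicity $a+\tau$ for $\phi_1$ and $b+\tau$ for $\phi_2$. Here $a,b\ge1$ and $\tau\ge0$. Put
$$p=r_1-a\ge\tau,\qquad q=r_2-b\ge\tau,\qquad k=ab+\tau,\qquad\theta=1-k/R .$$
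We have $R-k=pr_2+aq-\tau\ge pr_2$, and likewise $R-k\ge qr_1$. Thus
$$p\le\theta r_1,\qquad q\le\theta r_2.\tag{3.1}$$

We first estimate $H_\phi$. Let $a_j,b_j$ be the multiplicities of the common roots. A homomorphism commuting with $\phi$ respects generalized eigenspaces. So the kernel $\mathcal G\subset\mathcal H$ of $\beta(\cdot,\phi)$ has rank at most $\sum a_jb_j\le k$.

Write $\chi=R\deg D_0+\sigma$ with $0\le\sigma<R$. Goodness gives $h^0(\mathcal H(-D_0))=\sigma$ and $h^0(\mathcal H(-D_0-x_0))=0$. Hence
$$\dim H_\phi=h^0(\mathcal G)\le k\deg D_0+\min(k,\sigma)\le k\chi/R+k\theta .$$
Together with (1.6), this gives
$$2(\chi-\dim H_\phi)\ge\theta\,(Q\bar g+1-\varepsilon-2k).\tag{3.2}$$

We next estimate $\dim S$. Up to finitely many choices, the two characteristic polynomials are determined by three monic polynomials. These are the square-free polynomial of the common roots and the two factors prime to it. Their degrees are $\tau+1$, $p-\tau$ and $q-\tau$.

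By integrality, the $i$-th coefficient of each of them lies in $H^0(K^i)$. So a factor of degree $\rho>0$ depends on at most $\rho^2\bar g+1$ parameters. The trace condition removes the $g$ parameters of adding a common scalar. Since (1.2) is finite, we get
$$\dim S\le\bigl(p^2+q^2-\tau(2p+2q-3\tau-2)\bigr)\bar g+(p-\tau)+(q-\tau).\tag{3.3}$$

Suppose that $(p,q,\tau)\ne(1,1,1)$. Then $\tau(2p+2q-3\tau-2)\ge0$. Put $\Sigma=ar_1+br_2$, so that $pr_1+qr_2=Q+1-\Sigma$. By (3.1) and (3.3),
$$\dim S\le\theta\bigl((Q+1-\Sigma)\bar g+r\bigr).$$
In view of (3.2), it suffices to show that $(\Sigma-1)\bar g\ge\varepsilon+r-1+2k$. We have $\Sigma\ge r$ and $\Sigma\ge a(a+\tau)+b(b+\tau)\ge2k$. So it suffices that $(r-1)(g-2)\ge\varepsilon+r$, and this follows from admissibility.

Suppose finally that $p=q=\tau=1$. Then $r_1,r_2\ge2$, $\dim S\le3\bar g$, $k=R-r+2$ and $\theta=(r-2)/R$.

If $r=4$, the right side of (3.2) is $(7\bar g-3-\varepsilon)/2$. This is at least $3\bar g$, because $\varepsilon\le\bar g-3$.

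If $r\ge5$, we use $Q\ge2R-1\ge7R/4$ and $R\ge r$. The right side of (3.2) is then at least
$$3\left(\tfrac74\bar g-\tfrac14(\bar g-3)-2\right)\ge3\bar g .\qquad ∎$$

**Proposition 3.2.** *Let $0\le y\le g-2$, and let $z\in M$ be general. Let $f\in\mathcal F_\Delta$ and Hecke curves $h_1,\dots,h_y$ be general among those based at $z$. Then*
$$\dim\bigl(P(f)+P(h_1)+\dots+P(h_y)\bigr)=\min\bigl(n,\ \Delta-1+(2r-1)y\bigr).$$

*Proof.* The right side is an upper bound. The left side is lower semicontinuous on the irreducible variety of all $(z,f,h_1,\dots,h_y)$. So one example suffices.

Take a general pair $(V_1,V_2)$ and a general divisor $D=x_1+\dots+x_y$. Near $x_i$ choose a coordinate $t_i$ and nonvanishing sections $v_i$ of $V_2$ and $w_i$ of $V_1^\vee$.

A class $\tilde e\in H^1(\mathcal H^\vee(-2D))$ defines an extension $W$ together with a splitting over $2D$. By means of this splitting, $(x_i,v_i,w_i)$ defines a Hecke curve $h_i$ through $[W]$. Choose $\tilde e$ and $e'$ general. Then $[W]$ is a general point of $M$. We must show that the annihilator $\mathcal A$ of $P(f)+\sum P(h_i)$ has dimension at most $\max(0,\varepsilon-(2r-1)y)$.

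By Lemma 1.3 we may regard $\mathcal A$ as a subspace of $U$. Use local splittings of $W$ which agree with the given one over $2D$. An element of $\mathcal A$ then has the form
$$\begin{pmatrix}\phi_1&\psi\\0&\phi_2\end{pmatrix},$$
and (1.4) gives two sets of conditions:
$$w_i\phi_1(x_i)=\lambda_iw_i,\qquad\phi_2(x_i)v_i=\lambda_iv_i\qquad\text{for some }\lambda_i;\tag{3.4}$$
$$\psi(x_i)v_i=0,\qquad w_i\psi(x_i)=0,\qquad w_i\psi v_i\equiv0\pmod{t_i^2}.\tag{3.5}$$

*The conditions (3.4) define a subspace $U'\subset U$ of codimension $(r-1)y$.* Common scalars satisfy (3.4), so we may ignore the trace condition. It is enough to show that the $r_2y$ conditions $\phi_2(x_i)v_i=0$ are independent. The same argument applies to $V_1^\vee$.

Let $\iota:V_2\to V^+$ be the inclusion into the bundle generated by $V_2$ and the $v_i/t_i$. By Serre duality, independence means that $\operatorname{Hom}(V_2,V^+)=\mathbb C\iota$. Let $\nu$ be such a homomorphism. Since $h^0(\mathcal O(D))=1$, we have $\det(\nu-\lambda\iota)=0$ for some $\lambda\in\mathbb C$.

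Suppose $\nu\ne\lambda\iota$, and let $G$ be the image of $\nu-\lambda\iota$. It has rank $0<k<r_2$. Applying (1.3) to the kernel and to $G\cap V_2$ gives
$$k\mu(V_2)+\bar g/2\le\deg G\le k\mu(V_2)-\bar g/2+y .$$
This contradicts $y<\bar g$, and the claim follows.

The conditions (3.5) say that $\psi$ is a section of $\mathcal N\otimes K$, where
$$\mathcal H^\vee(-2D)\subset\mathcal N\subset\mathcal H^\vee$$
and $\mathcal N$ has colength $r$ in $\mathcal H^\vee$ at each $x_i$. Up to sign, the differences of the local sections $\psi$ form the Čech cocycle $\phi_1\tilde e-\tilde e\phi_2$. So the class of this cocycle in $H^1(\mathcal N\otimes K)$ is zero.

Put $H^+=H^0(\mathcal N^\vee)\supset H$. It has dimension $\chi+ry$, since $H^1(\mathcal H)=0$. By Serre duality and (1.7), every $\phi\in\mathcal A$ lies in $U'$ and satisfies
$$\langle\tilde e,\beta(H^+,\phi)\rangle=0,\qquad\langle e',\beta(H,\phi)\rangle=0.\tag{3.6}$$

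The spaces $U'$ and $H^+$ do not depend on $(\tilde e,e')$. Let $T$ be the vector space of these pairs, and consider the solutions of (3.6) in $T\times(U'\setminus0)$.

Over a cone $S$ of Lemma 3.1, each $\phi$ imposes at least $2(\chi-\dim H_\phi)\ge\dim S$ linear conditions on $T$. This part of the solution set has dimension at most $\dim T$. It is stable under scaling $\phi$, so it does not dominate $T$.

A nonzero $\phi$ which is not special imposes exactly $2\chi+ry$ conditions. So the general fiber over $T$ is empty, or has dimension at most
$$\dim U'-2\chi-ry=\varepsilon-(2r-1)y .\qquad ∎$$

**Lemma 3.3.** *Assume $\chi>0$, and let $Y$ be an irreducible component of the fiber of $\mathcal F_\Delta$ over $z$. Then the vectors $\xi(f)$, $f\in Y$, span $T_zM$.*

*Proof.* The vector $\xi(f)$ is the image of $e'$ under $H^1(\mathcal H^\vee)\to H^1(\operatorname{ad}W)$. A trace-free Higgs field kills these images for all $e'$ exactly when it preserves $V_1$.

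Suppose a nonzero field does so for all members of $Y$. Their subbundles fill an open subset of the Quot scheme of $W$, which is smooth with tangent space $H$. Differentiating the condition of invariance gives $H_\phi=H$ for the induced pair $\phi\ne0$. As $\chi>0$, this pair is special. Lemma 3.1 now gives $\dim S\le0$ for a cone containing $\phi$, which is absurd. ∎

In rank two we also need the following fact; compare [HK].

**Lemma 3.4.** *Let $r=2$, and let $h_1,\dots,h_{g-1}$ be general Hecke curves through a general point $z=[W]$. Then $T_zM=\bigoplus P(h_i)$, and each summand has dimension $3$.*

*Proof.* Fix a general divisor $D=\sum x_i$ of degree $g-1$. Consider the tuples $(\phi,v_1,\dots,v_{g-1})$ satisfying (1.4), with $\phi\ne0$ traceless and $v_i\in\mathbb P(W_{x_i})$. For such a tuple, $\det\phi$ vanishes on $2D$.

The line $v_i$ is determined by $\phi$ up to finitely many choices, unless $\phi$ vanishes to order two at $x_i$. Suppose this happens at exactly $j$ of the points. Then $\det\phi$ vanishes to order four at those points. It is nonzero and $D$ is general, so it lies in a subspace of $H^0(K^2)$ of dimension $g-1-2j$.

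By (1.2), the tuples form a set of dimension at most $g-1$. This set is stable under scaling $\phi$, so it does not dominate $\prod\mathbb P(W_{x_i})$. Thus the $P(h_i)$ span $T_zM$. Since $n=3(g-1)$ and $\dim P(h_i)\le3$, the lemma follows. ∎

## §4 Proof of the Main Theorem

We treat two problems at once. In the *fixed case*, put $Z_j(f)=H^0(f^*\Omega_M(j))$. In the *moving case*, let $Z_j(f)$ be the subspace of sections which kill the tangent vectors of $f$. The two definitions agree for $j\le1$, since $H^0(\Omega_{\mathbb P^1}(j))=0$.

Let $F$ be free with $Z_{m-2}(F)=0$. In the fixed case this says that $H^1(F^*T_M(-m))=0$. So the deformations of $F$ take $m$ prescribed points of $\mathbb P^1$ to general points of $M$.

In the moving case, the deformations of $F$ pass through $m$ general points. Indeed, consider the evaluation map
$$\operatorname{Hom}(\mathbb P^1,M)\times(\mathbb P^1)^m\to M^m$$
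at $(F,p_1,\dots,p_m)$, with the $p_j$ distinct. By Serre duality, a covector killing the image of its differential consists of the residues of a section of $F^*\Omega_M\otimes\omega_{\mathbb P^1}(\sum p_j)$. These residues kill the tangent vectors of $F$ at the $p_j$. So the pairing of the section with $dF$ is a regular quadratic differential on $\mathbb P^1$, and therefore zero. The section thus lies in $Z_{m-2}(F)=0$.

**Lemma 4.1.** *Let $f$ and $h_1,\dots,h_k$ be free, with $h_\nu(0)=f(q_\nu)$ for distinct points $q_\nu\in\mathbb C$. Consider the following linear system in the unknowns $\phi\in Z_j(f)$ and $\phi_\nu\in H^0(h_\nu^*\Omega_M)$, written in local coordinates on $M$:*
$$\phi(q_\nu)=\phi_\nu(0),\qquad\langle\phi'(q_\nu),h_\nu'(0)\rangle=\langle\phi_\nu'(0),f'(q_\nu)\rangle.\tag{4.1}$$
*If its only solution is zero, then there is a free map $F$ of degree $\deg f+\sum\deg h_\nu$ with $Z_j(F)=0$.*

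*Proof.* Let $\mathcal X$ be the blow-up of $\mathbb P^1\times\mathbb D$ at the points $(q_\nu,0)$, where $\mathbb D$ is a disc with coordinate $t$. The given curves define a map from the central fiber to $M$. All its components are free, so the pullback of $T_M$ has no $H^1$. After shrinking $\mathbb D$, the map extends to $\mathbf F:\mathcal X\to M$, with free nearby fibers $F_t$; see [Ko, II.7].

Suppose $Z_j(F_t)\ne0$ for all $t\ne0$. Then $\mathbf F^*\Omega_M\otimes\mathcal O_{\mathbb P^1}(j)$ has a nonzero section $\Phi$ whose restrictions lie in the spaces $Z_j(F_t)$. After dividing by a power of $t$, we may assume that $\Phi$ is nonzero on the central fiber. Its restrictions $\phi,\phi_\nu$ to the components satisfy the first equation of (4.1).

Near the $\nu$-th exceptional curve, the twist is trivial and $\Phi$ defines a holomorphic $1$-form $\alpha=\langle\Phi,d\mathbf F\rangle$. The $2$-form $d\alpha$ vanishes along that curve, because $K_{\mathcal X}$ has degree $-1$ on it.

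Take coordinates $s,u$ at the node, along the main component and the exceptional curve respectively. The mixed second derivatives of $\mathbf F$ cancel, and
$$d\alpha(\partial_s,\partial_u)=\langle\partial_s\Phi,\partial_u\mathbf F\rangle-\langle\partial_u\Phi,\partial_s\mathbf F\rangle .$$
Its vanishing at the node is the second equation of (4.1). So we have a nonzero solution, which is a contradiction. ∎

The hypothesis of the lemma is an open condition on $(q_\nu,h_\nu)$, since a limit of solutions of norm one is again a solution. The system (4.1) also makes sense when some of the $q_\nu$ coincide. We may therefore verify the hypothesis in such a position.

**Proposition 4.2.** *Let $c\ge2$. Let $L_1,\dots,L_{c-1}$ be finite sets of free curves based at a point $z$, let $f$ be a further free curve based at $z$, and put $L_0=\emptyset$ and $L_c=\{f\}$. Assume that, for each $1\le i\le c$, the space $T_zM$ is spanned by*

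* *the subspaces $P(h)$ for $h\in L_i$,*
* *the vectors $\xi(h)$ for $h\in L_{i-1}$, and*
* *the vector $\xi(f)$, which in the fixed case is allowed only for $i\ge c-1$.*

*Then there is a free map $F$ with $Z_{c-1}(F)=0$ whose degree is the sum of the degrees of all these curves.*

*Proof.* A free curve can be deformed so that its base point moves from $f(0)$ to any nearby point $f(q)$. We prove the following statement by descending induction on $i$.

$(S_i)$ *The curves of $L_i,\dots,L_{c-1}$ can be moved to distinct points $q_\nu\ne0$ so that the following holds. If $\phi\in Z_{c-i}(f)$ extends to a solution of (4.1) for these curves, and $\phi(0)$ kills $\xi(h)$ for all $h\in L_{i-1}$, then $\phi=0$.*

For $i=c$, the covector $\phi(0)$ also kills $P(f)$. So it vanishes, and $\phi=0$ by freeness.

Assume $(S_{i+1})$, and leave the curves of $L_i$ at $q=0$ for the moment. Let $\phi$ be as in $(S_i)$. The first equation of (4.1) shows that $\phi(0)$ kills $P(h)$ for $h\in L_i$. It also kills $\xi(f)$ whenever that vector is allowed. So $\phi(0)=0$, and $\phi=s\psi$ with $\psi\in Z_{c-i-1}(f)$.

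The sections $\phi_\nu$ on the curves of $L_i$ vanish at $0$, so they vanish identically. The second equation of (4.1) now says that $\psi(0)$ kills $\xi(h)$ for all $h\in L_i$.

At the other nodes, $(\psi,\phi_\nu/q_\nu)$ satisfies (4.1), because $\langle\phi_\nu(0),h_\nu'(0)\rangle=0$. Hence $\psi=0$ by $(S_{i+1})$. By openness we can now move the curves of $L_i$ away from $0$. This proves $(S_i)$.

The statement $(S_1)$ is the hypothesis of Lemma 4.1. ∎

**Proposition 4.3.** *Assume $g\ge47$ and $c\ge2$. Let $\Delta$ be even, with $\Delta\ge c(n-1)+2$ in the moving case and $\Delta\ge cn$ in the fixed case. Then there is a free map $F$ of degree $\Delta$ with $Z_{c-1}(F)=0$.*

*Proof.* For $i<c$, put $n_i=n-1$ if $\xi(f)$ is allowed at step $i$ of Proposition 4.2, and $n_i=n$ otherwise. Put $n_c=n$. In both cases the hypothesis reads
$$\Delta\ge n_1+\dots+n_c+1.\tag{4.2}$$

Let $z$ be general. Take each $L_i$ to consist of an extension line, of admissible degree $\Delta_i$ with $\chi>0$, and of $y_i\le g-2$ Hecke curves, where $y_c=0$. If $r=2$, we also allow $L_i$ to consist of at most $g-1$ Hecke curves alone. Put $\ell_i=|L_i|$. We claim that general such curves satisfy the hypothesis of Proposition 4.2, provided that
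$$\sum_{h\in L_i}(\deg h-1)+\ell_{i-1}\ge n_i\qquad(1\le i\le c).\tag{4.3}$$

Indeed, the $P(h)$ with $h\in L_i$ span a subspace of the largest possible dimension, by Proposition 3.2 or Lemma 3.4. The remaining vectors at step $i$ belong to other curves, which vary independently. By Lemmas 1.2 and 3.3, each of them enlarges the span until it is all of $T_zM$. So each step holds on a dense open set of choices, and all steps hold simultaneously.

If (4.3) is an equality for some $i<c$, then $L_i$ has total degree $n_i+\ell_i-\ell_{i-1}$. Suppose equality holds for all $i<c$. The total degree is then $\Delta$ when
$$\Delta_c=\Delta-(n_1+\dots+n_{c-1})-\ell_{c-1},$$
and (4.3) for $i=c$ follows from (4.2). For a set $L_i$ containing an extension line, equality means
$$\Delta_i=n_i+1-\ell_{i-1}-(2r-1)y_i,\qquad\ell_i=y_i+1.\tag{4.4}$$
It remains to choose the $y_i$. Increasing $y_i$ by one increases $\Delta_i$ by one modulo $2r$.

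*The case $r\ge3$.* Choose $y_1,\dots,y_{c-1}$ successively in $\{0,\dots,5\}$. Three values of $y_i$ make $\Delta_i$ even, and they are distinct modulo $2r$. At most one of them makes $\Delta_i$ divisible by $2r$. For $i=c-1$, at most one more makes $\Delta_c$ divisible by $2r$. The integer $\Delta_c$ is even automatically.

So we can make all the $\Delta_i$ even and not divisible by $2r$. They are admissible, because
$$n+1-\Delta_i\le10r+2\le r(g-4)/4 .$$

*The case $r=2$, $\Delta\equiv2c\pmod4$.* In rank two we need $\Delta_i\equiv2\pmod 4$ and $\Delta_i\ge2g$. Choose $y_i\le3$ so that the congruence holds for $i<c$. It then holds for $i=c$ as well. All the $\Delta_i$ are at least $n-13\ge2g$.

*The case $r=2$, $\Delta\equiv2c+2\pmod4$, $c\ge3$.* Choose $y_i\le3$ as above for $i<c-2$. Then choose $y_{c-2}\in\{1,4,7,10\}$ with $\Delta_{c-2}\equiv2\pmod4$. We have $\Delta_{c-2}\ge n-34\ge2g$.

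Let $L_{c-1}$ consist only of Hecke curves, $(n-1-\ell_{c-2})/3$ in number. This is an integer, it is at most $g-2$, and it gives equality in (4.3). Then $\Delta_c\equiv2\pmod4$ and $\Delta_c\ge n+1-(g-2)=2g$.

*The case $r=2$, $\Delta\equiv2\pmod4$, $c=2$.* Let $L_1=\{h_1,\dots,h_{g-1}\}$ consist of Hecke curves, and put $\Delta_2=\Delta-4(g-1)$. Then $\Delta_2\ge2g-2$. If $\Delta_2\ge2g$, then (4.3) holds and we are done.

Suppose $\Delta_2=2g-2$. Then $\chi=0$, so every element of $U$ lifts to $E$. Hence $P(f)$ is the image of $H^1(\mathcal H^\vee)$. It has dimension $2g-3$, it is independent of $e'$, and $\xi(f)$ is a general vector in it.

The space $P(f)$ and the vectors $\xi(h_i)$ span a hyperplane $\Pi\subset T_zM$. By Lemma 3.4, some $P(h_i)$ is not contained in $\Pi$. Since the $h_i$ are general, symmetry shows that none of them is. Therefore $\bigoplus(\Pi\cap P(h_i))$ has dimension $2g-2<\dim\Pi$. This sum contains the $\xi(h_i)$, so it does not contain $P(f)$. Write
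$$\xi(f)=\sum\zeta_i,\qquad\zeta_i\in P(h_i).$$
After renumbering, we may assume that $\zeta_1\notin\Pi$.

Leave $h_2,\dots,h_{g-1}$ at $0$, and move $h_1$ to a curve $h_{1,q}$ based at $f(q)$. Suppose that (4.1), with $j=1$, has solutions $\phi_q$ of norm one for a sequence $q\to0$, $q\ne0$.

The covector $\phi_q(0)$ kills $P(h_i)$ for $i\ge2$, and it kills $\xi(f)$. So it kills $\zeta_1$. Also $\phi_q(q)$ kills $P(h_{1,q})$. Since the $P(h_i)$ span $T_zM$, it follows that $\phi_q(0)=O(q)$.

Extend $\zeta_1$ to a holomorphic family $\zeta_1(q)\in P(h_{1,q})$. Then
$$0=\langle\phi_q(q),\zeta_1(q)\rangle=q\,\langle\phi_q'(0),\zeta_1\rangle+O(q^2).$$
A limit of the $\phi_q$ therefore has the form $s\psi$, where $\psi\in H^0(f^*\Omega_M)$ is nonzero and $\psi(0)$ kills $\zeta_1$. The covector $\psi(0)$ also kills $P(f)$, and by (4.1) it kills every $\xi(h_i)$. So $\psi(0)=0$, and hence $\psi=0$. This is a contradiction.

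Thus (4.1) has only the zero solution for small $q\ne0$. After separating the remaining nodes, we apply Lemma 4.1. ∎

**Theorem 4.4.** *The three assertions of the Main Theorem hold.*

*Proof.* (1) Necessity is Lemma 2.1. Conversely, the moving case of Proposition 4.3, with $c=m-1$, gives maps of degree $\Delta$ through $m$ general points. A general such map is very free, and so it is an embedding by [Ko, II.3.14]. Its image has degree $\Delta$.

(2) Every even $\Delta\ge n+1$ which is not divisible by $2r$ is admissible. By Proposition 3.2 with $y=0$, a general extension line of degree $\Delta$ has $P(f)=T_zM$. So it is very free, and its deformations join two general points.

By Lemma 2.1, the only smaller degree to exclude is a multiple $2ra$ which equals $n+1$ or $n+2$. For such a degree, Proposition 2.2 gives $a\le2ra-n\le2$. But $n+1\ge3r^2-2>4r$, so $a>2$, a contradiction. The least degree is thus as stated. It is not divisible by $2r$, so Proposition 2.2 also gives the description of the curves.

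(3) Necessity is again Lemma 2.1. For the converse, apply the fixed case of Proposition 4.3 with $c=m-b-1\ge2$. We get a map $F_0$ of degree $\Delta-2nb$ with $H^1(F_0^*T_M(-(m-b)))=0$, and we take it to be general.

The same proposition, with $c=2$, gives maps $G$ of degree $2n$ with $H^1(G^*T_M(-3))=0$. Such maps join any general pair of points of $M$. Since $F_0$ is very free and general, we can attach $b$ of them to $F_0$, each at a general pair of points.

Mark $m-b$ further points on the source of $F_0$, and one point on each attached curve. The result is a map $F$ of degree $\Delta$ from a stable $m$-pointed curve of genus $b$.

Restrict $F^*T_M(-\sum p_j)$ to the source of $F_0$. The kernel of the restriction is a sum of sheaves $G^*T_M(-3)$. Hence
$$H^1\bigl(F^*T_M(-\textstyle\sum p_j)\bigr)=0 .$$
So $F$ deforms along with any deformation of the pointed curve and of the points $F(p_j)$. This gives the required map from a general pointed curve of genus $b$. ∎

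## References

[Ca] A.-M. Castravet, *Rational families of vector bundles on curves*, Internat. J. Math. 15 (2004).

[CLV] I. Coskun, E. Larson, I. Vogt, *Normal bundles of rational curves in Grassmannians*, preprint (2024).

[DL] J.-M. Drézet, J. Le Potier, *Fibrés stables et fibrés exceptionnels sur $\mathbb P_2$*, Ann. Sci. École Norm. Sup. 18 (1985).

[Hi] A. Hirschowitz, *La méthode d'Horace pour l'interpolation à plusieurs variables*, Manuscripta Math. 50 (1985).

[Hw] J.-M. Hwang, *Hecke curves on the moduli space of vector bundles over an algebraic curve*, Algebraic Geometry in East Asia (Kyoto, 2001), 155–164.

[HK] J.-M. Hwang, S. Kebekus, *Geometry of chains of minimal rational curves*, J. reine angew. Math. 584 (2005).

[HR] J.-M. Hwang, S. Ramanan, *Hecke curves and Hitchin discriminant*, Ann. Sci. École Norm. Sup. 37 (2004).

[Ko] J. Kollár, *Rational curves on algebraic varieties*, Springer, 1996.

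[La] G. Laumon, *Un analogue global du cône nilpotent*, Duke Math. J. 57 (1988).

[MT] Y. Mustopa, M. Teixidor i Bigas, *Rational curves on moduli spaces of vector bundles*, arXiv:2007.10511.

[NR] M. S. Narasimhan, S. Ramanan, *Geometry of Hecke cycles I*, in: C. P. Ramanujam, a tribute, Springer, 1978.

[Ra] Z. Ran, *Balanced curves and minimal rational connectedness on Fano hypersurfaces*, preprint (2020).

[RT] B. Russo, M. Teixidor i Bigas, *On a conjecture of Lange*, J. Algebraic Geom. 8 (1999).

[Su] X. Sun, *Minimal rational curves in moduli spaces of stable bundles*, arXiv:math/0310066.
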